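\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gl}{\mathfrak{gl}_n}
\newcommand{\sln}{\mathfrak{sl}_n}

\title{Closed form Leibniz algebroids and the algebraic Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Baraglia's local classification of closed form Leibniz algebroids, including its converse. The original proof rests on the classification of natural differential operators. We use instead that the adjoint map takes values in closed forms. One contraction then writes it uniquely as $dp+\lambda$ for bundle maps $p$ and $\lambda$. Uniqueness turns the Leibniz identity into linear conditions on these maps, from which the classification can be read off.
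\end{abstract}
\tableofcontents

\section{Introduction}
This article concerns Leibniz algebroids whose inner symmetries are vector fields and closed differential forms. Baraglia \cite{bar} introduced them, under the name {\em closed form Leibniz algebroids}, to account for the brackets of generalized geometry \cite{hit} and exceptional generalized geometry \cite{hull}, \cite{pw}. His main result \cite[Theorem 6.1]{bar} describes all of them locally by a graded Lie algebra and some further finite dimensional data. Our purpose is to give a simpler proof of this theorem in its full generality.\\

The object to be determined is a first order operator $D$, the restriction of the adjoint map to the kernel of the anchor. The proof in \cite{bar}, which is the only one known to us, starts from the invariance of $D$ under Lie derivatives. It invokes Terng's classification \cite{terng} of natural operators between irreducible tensor bundles. It then extends that classification, by filtering both source and target, to representations that are not completely reducible. Finally it solves for the coefficients of a general invariant bracket. The later local classifications in \cite{bhvw}, \cite{hmvw} start from different axioms, with an exceptional structure group fixed in advance.\\

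We start from the equation $dD=0$. For any first order operator, invariant or not, this equation gives a unique decomposition
\begin{equation*}
D=dp+\lambda,
\end{equation*}
where $p,\lambda$ are bundle maps and $\lambda$ has values in top degree forms. This is the simplest case of the algebraic Poincar\'e lemma of the calculus of variations \cite{tak}, \cite{wald}, \cite[Section 4.5]{bbh}, and we prove it in a few lines. Its existence part replaces both Terng's theorem and the extension of it. Its uniqueness part solves the Leibniz identity before the bundle has been decomposed at all. Apart from basic calculus and linear algebra, we quote only the complete reducibility of representations of $\mathfrak{sl}(n,\mathbb{R})$. This is also used in \cite{bar}, and we need it only to separate the last two summands in the statement.\\

Section \ref{examples} shows the decomposition in two examples. Section \ref{leibniz} gives the definitions and identifies the underlying bundle as a tensor bundle, using the same flat connection as \cite[Proposition 4.1]{bar}. Section \ref{operators} proves the decomposition. Section \ref{algebras} obtains the graded Lie algebra as in \cite[Theorem 5.1]{bar}, with the representation theory written out. In Section \ref{closed} we solve the Leibniz identity (Proposition \ref{linear}) and deduce the classification (Theorem \ref{main}). The division of the Leibniz identity into cases, and the idea of splitting the bundle by letting forms act on vector fields, are also taken from \cite{bar}. No result of that paper is assumed.

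\section{Two examples}\label{examples}
Throughout, $M$ is a manifold of dimension $n\ge1$ and $\Lambda^k=\wedge^kT^*M$. The Dorfman bracket on $TM\oplus\Lambda^1$ is
\begin{equation*}
\{X+\xi,Y+\eta\}=[X,Y]+\Lie_X\eta-\iota_Yd\xi.
\end{equation*}
A $1$-form $\xi$ acts through the closed $2$-form $d\xi$, so here $p$ is the identity and $\lambda=0$.

A form of top degree is closed without being differentiated. This permits the following bracket on $TM\oplus\Lambda^{n-1}\oplus\Lambda^n$:
\begin{equation*}
\{X+\alpha+\omega,Y+\beta+\eta\}=[X,Y]+\Lie_X\beta-\iota_Y(d\alpha+\omega)+\Lie_X\eta.
\end{equation*}
Now $\alpha+\omega$ acts through $d\alpha+\omega$, and $p,\lambda$ are the two projections. We shall see that these are the only two ways in which a first order operator can produce closed forms.

\section{Leibniz algebroids and tensor bundles}\label{leibniz}
All our statements are local, so we take $M$ to be a ball with coordinates $x^1,\dots,x^n$. Repeated coordinate indices are summed, and all fibres and representations are real and finite dimensional. Recall that if $Q$ is a linear differential operator of first order (meaning order at most one), then the commutators $[Q,x^j]$ are bundle maps and
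\begin{equation}\label{first}
Q(fe)=fQe+(\partial_jf)[Q,x^j]e.
\end{equation}

\begin{defn}
A {\em Leibniz algebroid} is a vector bundle $E$ with a bundle map $\rho:E\to TM$ and an $\mathbb{R}$-bilinear bracket on sections, such that the operators $\ad_u=\{u,\cdot\,\}$ satisfy $[\ad_u,f]=\rho(u)(f)$ for all functions $f$, and
\begin{equation}\label{leib}
[\ad_u,\ad_v]=\ad_{\{u,v\}}.
\end{equation}
It is {\em first order} if the bracket is a differential operator of first order in each argument. It is {\em split} if $E=TM\oplus E_0$, with $\rho$ the projection and $\Gamma(TM)$ closed under the bracket.
\end{defn}

Commuting (\ref{leib}) with a function gives $\rho\{u,v\}=[\rho u,\rho v]$. In the split case put $\Lie_X=\ad_X$ for $X\in\Gamma(TM)$ and $De=\ad_e$ for $e\in\Gamma(E_0)$. Then $\Lie_X$ preserves $\Gamma(E_0)$ and satisfies $\Lie_XY=[X,Y]$, each $De$ is a bundle map $E\to E_0$, and
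\begin{equation}\label{bracket}
\{X+e,u\}=\Lie_Xu+(De)u.
\end{equation}

We identify $\gl=\mathfrak{gl}(n,\mathbb{R})$ with the span of the vector fields $\ell^j_i=x^j\partial_i$. The {\em tensor bundle} associated to a $\gl$-module $V$ is $M\times V$ with the usual Lie derivative
\begin{equation}\label{lie}
\Lie_Xv=X(v)+(\partial_jX^i)\,\ell^j_i\cdot v,
\end{equation}
where the dot is the action on $V$. It satisfies $[\Lie_X,\Lie_Y]=\Lie_{[X,Y]}$. A bundle map is {\em invariant} if it commutes with all $\Lie_X$. By (\ref{lie}), the invariant maps between tensor bundles are exactly the constant $\gl$-module maps, so we use one symbol for a module and its bundle. The center of $\gl$ is spanned by $h=x^i\partial_i$, which acts by $k$ on $\Lambda^k$ and by $-1$ on $TM$.

\begin{prop}\label{tensor}
In a first order split Leibniz algebroid, $E_0$ with the operators $\Lie_X=\ad_X$ is a tensor bundle.
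\begin{proof}
The commuting operators $\Lie_{\partial_i}$ define a flat connection on $E_0$. Hence $E_0=M\times V$, where $V$ is the space of parallel sections. Since $[\partial_l,\ell^j_i]=\delta^j_l\partial_i$, the operators $\Lie_{\ell^j_i}$ preserve $V$ and make it a $\gl$-module. For $v\in V$, applying (\ref{first}) to $f\mapsto\Lie_{f\partial_i}v$ gives $\Lie_{f\partial_i}v=(\partial_jf)\,\ell^j_i\cdot v$. The product rule now gives (\ref{lie}).
\end{proof}
\end{prop}

\begin{defn}[\cite{bar}]\label{cfla}
A {\em closed form Leibniz algebroid} is a first order Leibniz algebroid which near each point has a splitting and an invariant injective bundle map
\begin{equation*}
K=\bigoplus_{k=0}^nA_k\otimes\Lambda^k\longrightarrow\End(E),
\end{equation*}
for some vector spaces $A_k$, such that the image sheaf of $D$ is the sheaf of closed sections of $K$.
\end{defn}

Constant forms are closed and span each fibre of $K$. A pointwise linear condition on $\kappa\in K$ therefore holds as soon as it holds for the sections $\kappa=De$. For instance, $K$ maps $E$ into $E_0$.

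\section{Operators with values in closed forms}\label{operators}
Along with $K$ we use the bundle
\begin{equation*}
P=\bigoplus_{k=1}^nA_k\otimes\Lambda^{k-1}.
\end{equation*}
To match the signs in \cite{bar}, we let $d$, $\iota_X$ and $dx^j\wedge{}$ act on $A_k$-valued forms as $(-1)^k$ times the ordinary operators. This does not change the relations among them. In particular $\Lie_X=d\iota_X+\iota_Xd$ and, writing $\iota_j=\iota_{\partial_j}$,
\begin{equation}\label{count}
\iota_j(dx^j\wedge\alpha)=(n-m)\alpha\qquad\text{for $\alpha$ of form degree $m$.}
\end{equation}

\begin{prop}\label{poincare}
Let $F$ be any vector bundle and $D:\Gamma(F)\to\Gamma(K)$ a first order operator with $dD=0$. There are unique bundle maps $p:F\to P$ and $\lambda:F\to A_n\otimes\Lambda^n$ such that $D=dp+\lambda$.
\begin{proof}
For existence we may suppose that $D$ has values in one summand $A_k\otimes\Lambda^k$. Put $\sigma^j=[D,x^j]$. Expand $dD(fe)=0$ by (\ref{first}) and evaluate at a point $y$, taking $f=(x^i-y^i)(x^j-y^j)$. Only the second derivatives of $f$ survive, so
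\begin{equation*}
dx^i\wedge\sigma^j+dx^j\wedge\sigma^i=0.
\end{equation*}
Apply $\iota_j$ and sum over $j$. By (\ref{count}) the result is
\begin{equation*}
\sigma^i-dx^i\wedge\iota_j\sigma^j+(n-k)\sigma^i=0.
\end{equation*}
Thus $\sigma^i=dx^i\wedge p$ with $p=\iota_j\sigma^j/(n-k+1)$, and so $\lambda=D-dp$ is a bundle map by (\ref{first}). Its values are closed, whence $dx^i\wedge\lambda e=d\lambda(x^ie)-x^id\lambda e=0$ for all $i$. This forces $\lambda=0$ unless $k=n$.

For uniqueness, suppose $dp+\lambda=0$. Commuting with $x^i$ gives $dx^i\wedge p=0$ for all $i$. The forms in $P$ have degree less than $n$, so $p=0$, and then $\lambda=0$.
\end{proof}
\end{prop}

\section{Lie algebras of differential forms}\label{algebras}
A {\em graded Lie algebra} structure on $A=A_1\oplus\dots\oplus A_n$ is a bilinear product with $A_iA_j\subseteq A_{i+j}$, where $A_k=0$ for $k>n$, such that
\begin{equation}\label{gla}
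ab=-(-1)^{|a||b|}ba,\qquad a(bc)=(ab)c+(-1)^{|a||b|}b(ac).
\end{equation}
Here $|\cdot|$ denotes degree. Such a product extends to $A$-valued forms by
\begin{equation}\label{mult}
[a\otimes\alpha,b\otimes\beta]=(-1)^{|\alpha||b|}ab\otimes\alpha\wedge\beta.
\end{equation}

\begin{prop}\label{graded}
The invariant fibrewise Lie brackets on $K=\bigoplus_{k=1}^nA_k\otimes\Lambda^k$ are precisely the brackets (\ref{mult}) defined by graded Lie algebra structures on $A$.
\begin{proof}
An invariant bracket is constant and equivariant under $\gl$, hence under the connected group $\mathrm{GL}^+(n,\mathbb{R})$. Fix $a\in A_i$ and $b\in A_j$, and let $dx^I$, $dx^J$ be monomials of degrees $i,j$. A positive diagonal matrix $t$ scales $[a\otimes dx^I,b\otimes dx^J]$ by $t^It^J$. The weight spaces of $K$ are the $A_{|L|}\otimes dx^L$, with square-free weights $t^L$. So this bracket is zero if $I$ meets $J$, and otherwise
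\begin{equation*}
[a\otimes dx^I,b\otimes dx^J]=m_{IJ}\otimes dx^I\wedge dx^J,\qquad m_{IJ}\in A_{i+j}.
\end{equation*}
Any two disjoint pairs $(dx^I,dx^J)$ are related, up to signs, by a signed permutation matrix of determinant one. The same sign appears on both sides of the equation, so $m_{IJ}$ is independent of $I,J$. Setting $ab=(-1)^{ij}m_{IJ}$, and $ab=0$ if $i+j>n$, gives (\ref{mult}).

Any bracket of the form (\ref{mult}) is invariant. On monomials with disjoint indices, its skew-symmetry and Jacobi identity are the two identities (\ref{gla}), and on other monomials they are trivial. Disjoint monomials exist unless the total degree exceeds $n$, in which case (\ref{gla}) is trivial too.
\end{proof}
\end{prop}

From (\ref{mult}) we have $[K,P]\subseteq P$ and, for $\kappa\in\Gamma(K)$ closed and $w\in\Gamma(P)$,
\begin{equation}\label{der}
[\kappa,dw]=d[\kappa,w],\qquad[\kappa,A_n\otimes\Lambda^n]=0.
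\end{equation}

\section{Structure of closed form Leibniz algebroids}\label{closed}
Let $A=A_1\oplus\dots\oplus A_n$ be a graded Lie algebra, $E_0$ a tensor bundle and $E=TM\oplus E_0$. An {\em action} of $K$ on $E$ means an invariant bundle map $K\to\mathrm{Hom}(E,E_0)\subseteq\End(E)$ that takes the bracket (\ref{mult}) to the commutator.

\begin{prop}\label{linear}
Suppose $K$ acts faithfully on $E$. Let $p:E_0\to P$ and $\lambda:E_0\to A_n\otimes\Lambda^n$ be bundle maps and put $D=dp+\lambda$. Then (\ref{bracket}) defines a closed form Leibniz algebroid, with the given splitting and the given $K$, if and only if $p$ and $\lambda$ are invariant and
\begin{equation}\label{three}
p(\kappa X)=-\iota_X\kappa,\qquad p(\kappa e)=[\kappa,pe],\qquad\lambda(\kappa u)=0
\end{equation}
for all $\kappa\in K$, $X\in TM$, $e\in E_0$ and $u\in E$ over the same point.
\begin{proof}
The rule $[\ad_u,f]=\rho(u)(f)$ is automatic, as is (\ref{leib}) for two vector fields. The remaining cases of (\ref{leib}) are the pairs $(X,e)$, $(e',X)$ and $(e',e)$. Write $\kappa=De'$, which is closed. The three cases assert the vanishing of the left hand sides of
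\begin{align*}
\Lie_XDe-D\Lie_Xe&=d\big([\Lie_X,p]e\big)+[\Lie_X,\lambda]e,\\
D(\kappa X)+\Lie_X\kappa&=d\big(p(\kappa X)+\iota_X\kappa\big)+\lambda(\kappa X),\\
D(\kappa e)-[\kappa,De]&=d\big(p(\kappa e)-[\kappa,pe]\big)+\lambda(\kappa e).
\end{align*}
These equalities follow from $\Lie_Xd=d\Lie_X$, from $\Lie_X\kappa=d\iota_X\kappa$ and from (\ref{der}). As operators in $e$, $X$ and $e$ respectively, the right hand sides have the form given in Proposition \ref{poincare}. By uniqueness, each vanishes if and only if its two bundle maps vanish. Hence (\ref{leib}) is equivalent to the invariance of $p,\lambda$ together with (\ref{three}) for all $\kappa$ in the image of $D$.

If the image sheaf of $D$ consists of all closed sections, this gives (\ref{three}) for every $\kappa$. Conversely, (\ref{three}) gives $D(\kappa X)=-d\iota_X\kappa$ for all sections $\kappa$ and $X$. By (\ref{count}) every section of $P$ is a sum of terms $\iota_X\kappa$. So the image of $D$ contains all exact sections of $K$, and locally these are all the closed ones.
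\end{proof}
\end{prop}

\begin{thm}[Baraglia]\label{main}
A closed form Leibniz algebroid is locally of the form $E=TM\oplus E_0$ with bracket (\ref{bracket}), for data of the following kind.
\begin{enumerate}
\item[(i)] $A_0=0$, and $K$ has the bracket (\ref{mult}) of a graded Lie algebra $A_1\oplus\dots\oplus A_n$.
\item[(ii)] There are $\gl$-modules $E_0''$ and $C$, with $\sln$ acting trivially and $h$ nilpotently on $C$, such that
\begin{equation*}
E_0=\bigoplus_{k=1}^n(A_k\otimes\Lambda^{k-1})\oplus(C\otimes\Lambda^n)\oplus E_0''.
\end{equation*}
\item[(iii)] There is a linear map $\tau:C\to A_n$ with $\tau(hC)=0$ such that, on these summands,
\begin{equation*}
D(a\otimes\alpha)=(-1)^{|a|}a\otimes d\alpha,\qquad D(c\otimes\omega)=\tau(c)\otimes\omega,\qquad De''=0.
\end{equation*}
\item[(iv)] $K$ acts on $E$, and the action has the form
\begin{align*}
(a\otimes\alpha)X&=(-1)^{|a|-1}a\otimes\iota_X\alpha+z,\\
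(a\otimes\alpha)(b\otimes\beta)&=(-1)^{|\alpha||b|}ab\otimes\alpha\wedge\beta+s(a\otimes\alpha,b\otimes\beta)+z',\\
(a\otimes\alpha)(c\otimes\omega)&=z'',\\
(a\otimes\alpha)e''&=r(a\otimes\alpha,e'')+z''',
\end{align*}
with $z,z',z'',z'''$ in $E_0''$ and $r,s$ in $\ker(\tau\otimes1)\subseteq C\otimes\Lambda^n$.
\end{enumerate}
Conversely, all such data define a closed form Leibniz algebroid.
\begin{proof}
Let $E$ be as in Definition \ref{cfla}. By Propositions \ref{tensor} and \ref{poincare}, $E_0$ is a tensor bundle and $D=dp+\lambda$. In particular $D$ has no component of degree zero, so $A_0=0$. Since $[De,De']=D\{e,e'\}$, the bundle $K$ is closed under the commutator of $\End(E)$, which is invariant. Proposition \ref{graded} now gives (i). By Proposition \ref{linear}, $p$ and $\lambda$ are invariant and satisfy (\ref{three}).\\

Define $\mu:P\to E_0$, using the action of $K$ on vector fields, by
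\begin{equation*}
\mu(w)=-\frac{1}{n-k+1}\,(dx^j\wedge w)\,\partial_j,\qquad w\in A_k\otimes\Lambda^{k-1}.
\end{equation*}
This map is invariant because the identity tensor $dx^j\otimes\partial_j$ is. By (\ref{three}) and (\ref{count}) we have $p\mu=1$ and $\lambda\mu=0$. Identifying $P$ with $\mu(P)$ gives $E_0=P\oplus N$, where $N=\ker p$. Moreover $D=d$ on $P$ and $D=\lambda$ on $N$.

By Weyl's theorem \cite[Chapter III, \S7]{jac}, every finite dimensional $\sln$-module is a direct sum of irreducible ones. Hence $N=N^{\sln}\oplus\sln N$, where $N^{\sln}$ is the submodule killed by $\sln$. Take the Fitting decomposition $N^{\sln}=N_1\oplus N_2$, with $h-n$ nilpotent on $N_1$ and invertible on $N_2$, and put
\begin{equation*}
C=N_1\otimes(\Lambda^n)^*,\qquad E_0''=N_2\oplus\sln N.
\end{equation*}
This gives (ii). Both $\sln$ and $h-n$ kill $A_n\otimes\Lambda^n$, so $\lambda$ vanishes on $\sln N$ and on $(h-n)N$. Thus $\lambda$ is zero on $E_0''$, and on $N_1=C\otimes\Lambda^n$ it equals $\tau\otimes1$ with $\tau(hC)=0$. This gives (iii).

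In (iv), the $P$-components are given by the first two equations of (\ref{three}), and the last equation says that $\tau\otimes1$ kills the $N_1$-components. It remains to see that the first and third lines of (iv) have no $N_1$-component. The only eigenvalue of $h$ is $k-1$ on $A_k\otimes\Lambda^k\otimes TM$, is $k+n$ on $A_k\otimes\Lambda^k\otimes N_1$, and is $n$ on $N_1$. Since $1\le k\le n$, an invariant map from either of the first two modules to $N_1$ is zero.\\

Conversely, given data (i)--(iv), let $p$ be the projection onto $P$, and let $\lambda$ be $\tau\otimes1$ on $C\otimes\Lambda^n$ and zero on the other summands. These maps are invariant because $\tau(hC)=0$. By (iii) we have $D=dp+\lambda$, and (iv) gives (\ref{three}). The action is faithful, since $p(\kappa X)=-\iota_X\kappa$ and a form of positive degree is determined by its contractions. Proposition \ref{linear} completes the proof.
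\end{proof}
\end{thm}

The case $C=E_0''=0$ is the algebroid that \cite{bar} associates to a graded Lie algebra. For $A=A_2=\mathbb{R}$ it is the first example of Section \ref{examples}. The second example has $A=A_n=\mathbb{R}$, $C=\mathbb{R}$, $\tau=(-1)^n$ and $E_0''=0$.

\end{document}
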